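\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\AP}{\mathrm{AP}}

\title{A short proof of the Polyak type criterion for virtual arrow diagram invariants in the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
We give a short proof of A.~Mortier's theorem, which characterizes arrow diagram formulas for virtual knots in the annulus by the vanishing of a boundary map, or equivalently by the six-term relations. The main step, originally a computation with $48$ diagrams, comes down to the fact that an element of an associative algebra commutes with its square.
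\end{abstract}

\tableofcontents

\section{Introduction}

Many knot invariants can be computed by counting subdiagrams of a Gauss diagram \cite{PV}. Such formulas are especially well suited to virtual knots \cite{Kauffman,GPV}, and for diagrams on a surface they can be refined by T.~Fiedler's homological markings \cite{Fiedler}. Following a conjecture of M.~Polyak, A.~Mortier found a criterion for invariance in the annulus \cite[Theorem~3.6]{M}. An arrow polynomial $A$ that is invariant under Reidemeister moves I and II defines a virtual knot invariant if and only if a certain boundary $d(A)$ vanishes, and if and only if $A$ satisfies the six-term relations.

The difficulty is that the variation of a formula under Reidemeister III has two parts: a quadratic one with six terms, and a cubic one with two terms. They have to be separated, and the second has to be deduced from the first. In \cite{M}, the problem is transferred to the Polyak algebra and its homogeneous relations. The cubic part is then expressed as a combination of eight six-term relations (Lemma~3.2 there), and the separation comes from a homogeneity theorem, proved from the top degree downwards (Theorem~2.5 there). The criterion was extended to diagrams decorated by a group in \cite{Mgroup}, and was interpreted through a Stokes formula in \cite{Mcocycles}. That formula keeps the cubic part as a separate component of the coboundary, and \cite{Mcocycles} refers back to the same Lemma~3.2 to relate it to the other components.

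Here we prove the criterion directly, by means of two observations.
\begin{itemize}
\item The three-strand relations satisfied by $A$ form a two-sided ideal in a free algebra on three letters. In the quotient there are elements $p,q,s$ such that the six-term relation reads $p=q$, Reidemeister II gives $p+q=s^2$, and the cubic part is $ps-sq$. So the cubic part vanishes.
\item The positive and the negative braid moves have equal quadratic parts and opposite cubic parts. Adding them isolates the six-term relation, in all degrees at once.
\end{itemize}

The proof relies on no result of \cite{M} and does not need the Polyak algebra. The homogeneity theorem comes out as a corollary, and formulas of infinite length are covered as well.

\subsection*{Credits}

The main theorem, its corollary, the map $d$ and the use of monotonic diagrams as a basis are Mortier's, and our computation of $d$ makes explicit the one outlined in \cite{M}. Expanding a move into subdiagrams is the method of \cite{GPV}. The reading of the six-term relation as the classical Yang--Baxter equation is in \cite{P1}. Lemma~\ref{lem:algebra} is a square-zero form of the known fact that the exponential of a classical $r$-matrix solves the quantum Yang--Baxter equation up to third order; see \cite[Section~3]{EO}. Lemma~\ref{lem:braid} is standard; see \cite{P2}. Both lemmas are proved below.

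\section{Diagram spaces and local moves}

The homology class $K\in\ZZ$ of the knots is fixed throughout. The relations which \cite{M} gives by pictures are given here by formulas.

\subsection{Gauss and arrow diagram spaces}

An \textit{arrow diagram} is an oriented circle carrying finitely many arrows with distinct ends, each arrow being marked by an integer. In a \textit{Gauss diagram}, each arrow also has a sign. An \textit{isomorphism} of diagrams is a bijection between their sets of ends which respects the cyclic order, the arrows and their decorations. Let $\langle B,B'\rangle$ be the number of isomorphisms from $B$ to $B'$; it is $|\operatorname{Aut}(B)|$ or $0$. This pairing is extended bilinearly. The $\QQ$-vector space with basis the isomorphism classes of arrow diagrams is denoted by $\mathcal A$.

A virtual knot diagram in the annulus has a Gauss diagram $G$. Each real crossing gives an arrow from the overpass to the underpass, signed by the writhe, and marked by the homology class of the loop that runs along the knot from the head to the tail. (The opposite conventions would do equally well.) Isotopies and virtual moves do not change $G$.

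Let $I(G)$ be the sum of the subdiagrams of $G$. For an arrow diagram $B$, let $S(B)$ be the sum of all the ways to sign its arrows, each multiplied by the product of the chosen signs. To $A\in\mathcal A$ is associated the function
\begin{equation}\label{eq:v}
v_A(G)=\langle S(A),I(G)\rangle=\sum_{H\subseteq G}\sign(H)\,\langle A,\overline H\rangle ,
\end{equation}
where $\sign(H)$ is the product of the signs of $H$, and $\overline H$ is $H$ with its signs forgotten. The second equality holds because an isomorphism $B\to\overline H$ respects the signs for exactly one way of signing $B$. One calls $A$ an \textit{arrow diagram formula} if $v_A$ is an invariant of virtual knots of class $K$.

\subsection{Frames}

\begin{definition}
A \textit{$k$-frame} is an arrow diagram together with $k$ disjoint intervals of the circle, the \textit{sites}, which contain no arrow end and are numbered from $1$ to $k$ in any order. The $k$ complementary arcs carry integer \textit{weights} with sum $K$. Whenever we add an arrow with its ends in the sites, we mark it by the total weight met on the way from its head to its tail.
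\end{definition}

A disc that meets a knot diagram in $k$ numbered strands determines a $k$-frame. The sites are the strands, the arrows are the real crossings outside the disc, and the weights are the classes of the outer arcs, closed up within the disc. Since a disc is simply connected, the crossings inside it are marked according to the above rule.

Let $R=\QQ\langle a,b,c\rangle$ be the free associative algebra on three letters, which stand for arrows between sites:
$$a:1\to2,\qquad b:1\to3,\qquad c:2\to3 .$$
Given a $3$-frame $F$ and a word $u$, read $u$ from left to right and add the corresponding arrows to $F$, placing each new end after those already present in its site. Call the resulting arrow diagram $F(u)$. By linearity, $F(u)\in\mathcal A$ is defined for all $u\in R$.

\subsection{Braid moves}

The \textit{positive braid move} is the Reidemeister III move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ with three positive crossings. Number its top, middle and bottom strands $1,2,3$. Its crossings then occur in the order $a,b,c$ on one side and $c,b,a$ on the other. Its reflection in a line of the plane is the \textit{negative braid move}, which has the same arrows in the same order, all negative.

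\begin{lemma}\label{lem:braid}
Every oriented Reidemeister III move is a composition of Reidemeister II moves and a positive braid move.
\end{lemma}

\subsection{Based and degenerate diagrams}\label{sec:degenerate}

A \textit{based} diagram is an arrow diagram with a chosen arc between two consecutive ends. It is \textit{nice} if these ends belong to different arrows. Contracting the base arc of a nice diagram, and forgetting the order of the two merged ends, yields a \textit{degenerate} diagram. The latter is \textit{monotonic} if a head has been merged with a tail.\footnote{In \cite{M} the two ends of a single arrow may also be merged. Such diagrams occur neither in the image of $d$ nor in the triangle relations, so we leave them out.}

A $3$-frame $F$ gives three degenerate diagrams $D_1(F)$, $D_2(F)$, $D_3(F)$. They are obtained from $F(ab)$, $F(ac)$, $F(bc)$ by contracting the sites $1$, $2$, $3$ respectively. The marking of $a$, $b$ or $c$ is $w$ or $K-w$, where $w$ is the weight of the arc between its two sites. So any two of these markings can be prescribed freely, and they determine the weights. Consequently:
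\begin{itemize}
\item Each monotonic diagram is $D_2(F)$ for exactly one frame $F$.
\item Each non-monotonic diagram $N$ comes from exactly two frames $F,F'$. If two tails are merged, then $N=D_1(F)=D_1(F')$, and the frames differ by exchanging the numbers $2$ and $3$. If two heads are merged, then $N=D_3(F)=D_3(F')$, and they differ by exchanging $1$ and $2$.
\end{itemize}
With this notation, the \textit{triangle relations} are
\begin{equation}\label{eq:triangle}
N=D_2(F)+D_2(F').
\end{equation}
There is one for each $N$, so the monotonic diagrams form a basis of the space $\mathcal{DA}_{/\nabla}$ of degenerate diagrams modulo these relations.

\section{Main results}

\subsection{The equations for arrow diagram formulas}

\subsubsection*{Arrow relations}

In $R$, put
$$p=ab+ac+bc,\qquad q=ba+ca+cb .$$
We consider three families of elements of $\mathcal A$.
\begin{itemize}
\item $\AP_1$ consists of the diagrams obtained from a $1$-frame by adding one arrow within the site.
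\item $\AP_2$ consists of the diagrams obtained from a $2$-frame by adding two arrows, crossing or not, from site $1$ to site $2$. It is called $\AP_2^{(n-2),2}$ in \cite{M}.
\item $A6T$ consists of the \textit{six-term relations} $F(p-q)=F([a,b]+[a,c]+[b,c])$, where $F$ is a $3$-frame.\footnote{In \cite{M} they are read off from a cyclic Reidemeister III move, that is, a braid move with its middle strand reversed. The reversal changes the sign of $[a,c]$ through the order of the ends, and the signs of $[a,b]$ and $[b,c]$ through the writhes. So the relations are the same.}
\end{itemize}
For $A\in\mathcal A$, define
$$J_A=\{u\in R\ :\ \langle A,F(u)\rangle=0\text{ for every $3$-frame }F\}.$$

\begin{lemma}\label{lem:moves}
The function $v_A$ is invariant under
\begin{itemize}
\item[(i)] Reidemeister I moves if and only if $\langle A,\AP_1\rangle=0$;
\item[(ii)] Reidemeister II moves if and only if $\langle A,\AP_2\rangle=0$;
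\item[(iii)] the braid move of sign $\pm$ if and only if $p-q\pm(abc-cba)\in J_A$.
\end{itemize}
\end{lemma}

The next two lemmas take care of the cubic term.

\begin{lemma}\label{lem:ideal}
The subspace $J_A$ is a two-sided ideal of $R$.
\end{lemma}

\begin{lemma}\label{lem:algebra}
A two-sided ideal of $R$ that contains $a^2$, $b^2$, $c^2$ and $p-q$ also contains $abc-cba$.
\end{lemma}

\subsubsection*{The map $d$}

For a nice based diagram $B$, set $\epsilon(B)=\eta\cdot(-1)^h$. Here $h$ is the number of heads among the two ends of the base arc, and $\eta$ is $+1$ if the two corresponding arrows cross and $-1$ if they do not. The boundary of an arrow diagram is the sum, over its nice choices $B$ of a base arc, of $\epsilon(B)$ times the contraction of $B$. This defines a linear map $d:\mathcal A\to\mathcal{DA}_{/\nabla}$.

\begin{theorem}[Main Theorem, {\cite[Theorem~3.6]{M}}]\label{thm:main}
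Let $A\in\mathcal A$ be orthogonal to $\AP_1$ and $\AP_2$. Then the following are equivalent:
\begin{enumerate}
\item $A$ is an arrow diagram formula for virtual knots.
\item $d(A)=0$ in $\mathcal{DA}_{/\nabla}$.
\item $A\in\operatorname{Span}^\perp(A6T)$.
\end{enumerate}
\end{theorem}

\subsection{Application to homogeneity}

By Lemma~\ref{lem:moves} and Theorem~\ref{thm:main}, the arrow diagram formulas are the elements of $\mathcal A$ orthogonal to $\AP_1$, $\AP_2$ and $A6T$. All the diagrams in any one of these relations have the same number of arrows. We thus recover \cite[Theorem~2.5]{M}:

\begin{corollary}
The homogeneous components of an arrow diagram formula for virtual knots are arrow diagram formulas.
\end{corollary}

\begin{remark}
The proofs never use that $A$ is a finite sum. For an infinite series of arrow diagrams, \eqref{eq:v} is still a finite sum, and so is each coordinate of $d(A)$ in the monotonic basis. The theorem and its corollary therefore hold for such series too.
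\end{remark}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:braid}]
We use induction on the number of negative crossings in the move. If there is none, draw the three strands straight. Their directions, from top strand to bottom strand, then lie in counterclockwise order in a half-plane, and the move is the positive braid move.

Otherwise, view the move as pushing a strand $\ell$ across a negative crossing $x$ of the other two. Listing what one meets while following these two strands side by side, we write it $x\,\ell\to\ell\,x$. It factors as
$$x\,\ell\ \xrightarrow{\ \mathrm{II}\ }\ x\,\ell\,\bar x\,x\ \xrightarrow{\ \mathrm{III}\ }\ x\,\bar x\,\ell\,x\ \xrightarrow{\ \mathrm{II}\ }\ \ell\,x ,$$
where $\bar x$ is a positive crossing of the same two strands, with the same strand on top. The two crossings on $\ell$ keep their signs, so the middle move has one negative crossing fewer.
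\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
Consider a move that replaces a picture $\tau$ of $k$ strands in a disc by a picture $\tau'$. For a $k$-frame $F$, set
$$\Delta(F)=\sum_{H\subseteq\tau}\sign(H)\,(F\cup\overline H)-\sum_{H\subseteq\tau'}\sign(H)\,(F\cup\overline H)\ \in\mathcal A,$$
where $H$ runs over sets of crossings, added to $F$ as arrows. Suppose that the move takes $G$ to $G'$, and that $F$ is the frame of the disc. Grouping the subdiagrams in \eqref{eq:v} by their set $Y$ of arrows outside the disc, we get
\begin{equation}\label{eq:jump}
v_A(G)-v_A(G')=\sum_Y\sign(Y)\,\langle A,\Delta(F_Y)\rangle ,
\end{equation}
where $F_Y$ is the frame $F$ with only the arrows of $Y$ retained.

Every $k$-frame $F$ occurs in this way. To see it, draw $\tau$, draw elsewhere one crossing for each arrow of $F$, and connect the pieces in the order given by the circle, making all new intersections virtual. Adjust the weights by adding turns around the annulus to the connecting arcs. Then adjust the marking of each arrow of $F$ by adding $n$ turns just after its head and $-n$ turns just before it. This adds $n$ to that marking and changes nothing else.

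It follows from \eqref{eq:jump} that $v_A$ is invariant under the move if and only if $\langle A,\Delta(F)\rangle=0$ for all $F$; the ``only if'' part is an induction on the number of arrows of $F$. It remains to compute $\Delta(F)$.

(i) For a Reidemeister I move, $\Delta(F)$ is up to sign an element of $\AP_1$, and every element arises.

(ii) For a Reidemeister II move, the two terms with one new arrow cancel, as the two crossings have opposite signs. What is left is up to sign an element of $\AP_2$, and every element arises.

(iii) For the braid move of sign $\pm$, we have $\Delta(F)=F(u)$ with
\[
u=(1\pm a)(1\pm b)(1\pm c)-(1\pm c)(1\pm b)(1\pm a)=p-q\pm(abc-cba).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ideal}]
Let $x$ be a letter and $F$ a $3$-frame. Add the arrow $x$ to $F$, then shorten its two sites so that they begin after the ends of $x$, keeping the weights. The new frame $F'$ satisfies $F(xu)=F'(u)$ for all $u\in R$. Hence $xJ_A\subseteq J_A$. Making the sites stop before the ends of $x$ gives $J_Ax\subseteq J_A$.
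\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
Compute modulo the ideal, and put $s=a+b+c$. Since the squares of the letters vanish, $s^2=p+q$. So $p=q=s^2/2$, and therefore $ps=sq$. On the other hand,
\begin{align*}
ps&=abc+(aba+aca+acb+bca+bcb),\\
sq&=cba+(aba+aca+acb+bca+bcb).
\end{align*}
Hence $abc=cba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition 3 says that $p-q\in J_A$.

\medskip
$1\Rightarrow3$. The function $v_A$ is invariant under both braid moves. By Lemma~\ref{lem:moves}, $J_A$ contains both elements $p-q\pm(abc-cba)$, hence also their mean $p-q$.

\medskip
$3\Rightarrow1$. The diagrams $F(a^2)$, $F(b^2)$, $F(c^2)$ belong to $\AP_2$, as one sees by forgetting the unused site and adding up the two weights next to it. So $J_A$ contains $a^2$, $b^2$, $c^2$ and $p-q$. By Lemmas~\ref{lem:ideal} and~\ref{lem:algebra}, it contains $abc-cba$. By Lemma~\ref{lem:moves}, $v_A$ is then invariant under Reidemeister I, Reidemeister II and the positive braid move. By Lemma~\ref{lem:braid}, it is invariant under all Reidemeister moves.

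\medskip
$2\Leftrightarrow3$. For a $3$-frame $F$, let $o(F)$ be $+1$ if the cyclic order of the sites is $1,2,3$, and $-1$ otherwise. As the diagrams $D_2(F)$ form a basis of $\mathcal{DA}_{/\nabla}$, it is enough to show that
\begin{equation}\label{eq:d}
d(A)=\sum_F o(F)\,\langle A,F(p-q)\rangle\,D_2(F).
\end{equation}
By linearity, we may take $A$ to be a single diagram. Let $B$ be a based diagram and $B_0$ the underlying arrow diagram. An isomorphism $B_0\to A$ is determined by the image of the base arc. So exactly $\langle A,B_0\rangle$ choices of a base arc turn $A$ into $B$.

Base $F(ab)$, $F(ac)$ and $F(bc)$ between the two ends that lie in a common site. Along the circle, the new ends and the base (shown by a dot) appear as follows:
$$
\begin{array}{c|ccc}
 & F(ab) & F(ac) & F(bc)\\ \hline
\text{cyclic order }1,2,3 & a{\cdot}b\ \,a\ \,b & a\ \,a{\cdot}c\ \,c & b\ \,c\ \,b{\cdot}c\\
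\text{cyclic order }1,3,2 & a{\cdot}b\ \,b\ \,a & a\ \,c\ \,a{\cdot}c & b\ \,b{\cdot}c\ \,c\\ \hline
h & 0 & 1 & 2
\end{array}
$$
The values of $\eta$ are $+,-,+$ in the first row and $-,+,-$ in the second. Thus $\epsilon=o(F)$ in every case. Exchanging the two ends next to the dot changes $\eta$, so $\epsilon=-o(F)$ for $F(ba)$, $F(ca)$ and $F(cb)$.

Each degenerate diagram is the contraction of exactly two based diagrams, which differ by such an exchange. Hence, before the triangle relations are applied, the coefficients of $D_1(F)$, $D_2(F)$, $D_3(F)$ in $d(A)$ are
$$o(F)\langle A,F(ab-ba)\rangle,\qquad o(F)\langle A,F(ac-ca)\rangle,\qquad o(F)\langle A,F(bc-cb)\rangle .$$
By Section~\ref{sec:degenerate}, the diagram $D_2(F)$ occurs in exactly two of the relations \eqref{eq:triangle}, those with $N=D_1(F)$ and $N=D_3(F)$. Its coefficient in the monotonic basis is therefore the sum of these three numbers, which proves \eqref{eq:d}.
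\end{proof}

\end{document}
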